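\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1}}

\title{Half-integer powers of the determinant in the multivariate reciprocal inverse Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letac and Weso\l owski \cite{LW} evaluated the integral
$$\int \exp\left(-\tfrac12 a^*M_xa-\tfrac12 b^*M_x^{-1}b\right)(\det M_x)^{q-1}dx$$
for $q=1/2$. Here $M_x$ is symmetric, has diagonal $2x$ and prescribed non-positive entries elsewhere, and $x$ runs over the set where $M_x$ is positive definite. We evaluate it for $q=k+1/2$, for every integer $k\geq 0$, every underlying graph and all $a>0$, $b\geq 0$. Up to an elementary factor, it is the generating polynomial of the multigraphs which are unions of $k$ forests. The weight of a multigraph is a positive integer, which counts the ways of dismantling it by pairing the edges at its vertices. This gives the discrete representation of the $H^{2|2k+2}$ sigma model asked for by Crawford, so far known for $k\leq 1$, and proves that all the coefficients of its partition function are non-negative. For the associated probability laws we compute the Laplace transform and the mean of $M_X^{-1}$, and we bound the latter by a percolation probability. For the other values of $q>0$ no expansion of this kind exists, but for $q\geq 1/2$ the formula provides bounds on both sides.
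\end{abstract}

\section{Introduction: the power of the determinant}

Throughout, $W=(w_{ij})$ is a symmetric matrix of order $n$ with non-negative entries and zero diagonal, and $G$ is the graph on $\{1,\ldots,n\}$ whose edges are the pairs with $w_{ij}>0$. We put $M_x=2\,\mathrm{diag}(x_1,\ldots,x_n)-W$ and we write $C_W$ for the set of $x\in\R^n$ where $M_x$ is positive definite. A star denotes transposition. For $a\in(0,\infty)^n$, $b\in[0,\infty)^n$ and $q>0$, let
\begin{equation}\label{Iq}
I_q(a,b,W)=\int_{C_W}e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}(\det M_x)^{q-1}dx .
\end{equation}
The main result of Letac and Weso\l owski \cite[Theorem 2.2]{LW} is the $MRIG_n$ integral
\begin{equation}\label{LW}
I_{1/2}(a,b,W)=\left(\frac{\pi}{2}\right)^{n/2}\frac{e^{-\langle a,b\rangle}}{a_1\cdots a_n}.
\end{equation}
For $b=0$ it goes back to Sabot and Tarr\`es \cite{ST} and to Sabot, Tarr\`es and Zeng \cite{STZ}; see also Sabot and Zeng \cite{SZ} and Disertori, Merkl and Rolles \cite{DMR}. Other values of $q$ are treated in \cite{LW} only when $G$ is a tree and $b=0$, and the general integral is listed there among the unsolved problems.

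Later progress came from statistical mechanics. After a change of variables, $I_{k+1/2}$ becomes the partition function of the $H^{2|2k+2}$ sigma model. For $k=1$, Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS}, building on Caracciolo et al.\ \cite{CJSSS}, identified it with the generating polynomial of the spanning forests. For general $k$, Crawford \cite[Theorem 1.3]{Cr} proved by supersymmetry that it is a polynomial of degree $k$ in each $w_{ij}$. He showed that its derivatives of order at most $\lceil k/2\rceil$, or equal to $k$, with respect to a single $w_{ij}$ are positive. He obtained non-negativity for the remaining orders when $b$ has only one non-zero entry and this entry is at most $1$. He expected this restriction to be unnecessary, and he asked whether a discrete probabilistic representation exists for every $k$. Disertori, Dur\'an Fern\'andez and Fresta \cite{DDF} report in 2026 that none is available.

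Theorem 2.2 below gives such a representation. It expresses $I_{k+1/2}$, for all $k$, $W$, $a$ and $b$, by a finite sum of positive terms, and it contains \eqref{LW} and the forest formula as the cases $k=0$ and $k=1$. The proof uses neither supersymmetry nor the earlier evaluations.

The operation on multigraphs which appears in the formula comes from Martin's recursion for Eulerian graphs \cite{Ma}. Panzer and Yeats \cite{PY} proved that this recursion counts the partitions into $k$ spanning trees of a $2k$-regular graph with one vertex deleted, and they remarked that their argument does not need regularity. The description of our terms of highest degree should therefore be attributed to them. What is added here is the extension of the recursion to all multigraphs by means of blanks, and the fact that it computes every coefficient of the integral.

Section 2 states and proves the formula and applies it to Crawford's integral. Section 3 contains examples. Section 4 studies the probability laws normalized by $I_{k+1/2}$. Section 5 deals with real $q$, where we obtain inequalities but no closed formula.

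\section{The integral with power $k-1/2$}

\subsection{Dismantling a multigraph}

A multigraph $H$ on a finite non-empty set $V$ is a family of integers $m_e\geq 0$ indexed by the two-element subsets $e$ of $V$. Thus there are no loops. Parallel edges are regarded as distinct objects. We write $d_v(H)$ for the degree of the vertex $v$ and, for a family of weights $u=(u_e)$,
$$|H|=\sum_e m_e,\qquad H!=\prod_e m_e!,\qquad u^H=\prod_e u_e^{m_e},\qquad |u|=\sum_e u_e .$$

Fix an integer $k\geq 0$ and let $v$ be a vertex of degree $d\leq 2k$. To the $d$ edges at $v$ add $2k-d$ distinct \emph{blanks}. A \emph{pairing at $v$} is a partition $\tau$ of these $2k$ objects into $k$ pairs. There are $(2k-1)!!$ pairings, where $(-1)!!=1$. We call $\tau$ \emph{admissible} if it does not pair two parallel edges. In that case we define a multigraph $H_\tau$ on $V\setminus\{v\}$ as follows: delete $v$ with its edges, and create an edge $\{i,j\}$ for each pair of $\tau$ made of two edges $\{v,i\}$ and $\{v,j\}$. The pairs containing a blank create nothing.

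To \emph{dismantle} $H$, repeat the following step as long as at least two vertices remain. Choose a vertex of degree at most $2k$ by any rule, draw a pairing $\tau$ at this vertex uniformly at random, and replace $H$ by $H_\tau$. The procedure fails if there is no such vertex or if $\tau$ is not admissible. It succeeds when only one vertex is left.

\subsection{The integral and its equivalent forms}

We need the classical values of the MacDonald function $K_\nu$ at half-integer orders (Watson \cite[\S 3.71 and \S 6.22]{Wa}).

\head{Lemma 2.1.} For integers $j\geq 0$ define
$$\theta_j(B)=\sum_{s=0}^j\frac{(2j-s)!}{2^{j-s}(j-s)!}\,\frac{B^s}{s!},\qquad \theta_{-j-1}(B)=B^{-2j-1}\theta_j(B).$$
Then for all $j\in\mathbb{Z}$ and $B>0$
$$\int_0^\infty e^{-t-\frac{B^2}{4t}}(2t)^{j-1/2}dt=B^{j+1/2}K_{j+1/2}(B)=\sqrt{\frac{\pi}{2}}\,e^{-B}\theta_j(B).$$

\medskip
Note that for every $j\in\mathbb{Z}$ the term of highest degree of $\theta_j$ is $B^j$. To $(a,b,W)$ we attach the following weights on the pairs of $\{0,1,\ldots,n\}$:
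\begin{equation}\label{u}
u_{0i}=a_ib_i\quad(1\leq i\leq n),\qquad u_{ij}=a_ia_jw_{ij}\quad(1\leq i<j\leq n).
\end{equation}

\head{Theorem 2.2.} Let $k\geq 0$ be an integer, and let $H$ range over the multigraphs on $\{0,1,\ldots,n\}$.
\begin{enumerate}
\item The probability $p_k(H)$ that the dismantling of $H$ succeeds does not depend on the rule for choosing the vertices. Hence $N_k(H)=((2k-1)!!)^n\,p_k(H)$ is the number of successful sequences of pairings, for any deterministic rule.
\item For all $W$, all $a\in(0,\infty)^n$ and all $b\in[0,\infty)^n$,
\begin{equation}\label{main}
\int_{C_W}e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}(\det M_x)^{k-1/2}dx=\left(\frac{\pi}{2}\right)^{n/2}\frac{e^{-\langle a,b\rangle}}{(a_1\cdots a_n)^{2k+1}}\sum_HN_k(H)\frac{u^H}{H!}.
\end{equation}
\item Adding an edge to $H$ does not increase $p_k(H)$. We have $N_k(H)>0$ if and only if the edges of $H$ can be partitioned into $k$ forests, and then $|H|\leq kn$. If $|H|=kn$, then $N_k(H)$ is the number of ordered partitions of the edges of $H$ into $k$ spanning trees.
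\end{enumerate}

\head{Comments.}
\begin{itemize}
\item For $k=0$ only the multigraph without edges contributes, and \eqref{main} reduces to \eqref{LW}.
\item The coefficients are computed without any subtraction. We have $N_k=1$ for a single vertex, $N_k(H)=0$ if all the degrees exceed $2k$, and otherwise, for any vertex $v$ of degree at most $2k$,
\begin{equation}\label{recN}
N_k(H)=\sum_{\tau\ \text{admissible at}\ v}N_k(H_\tau).
\end{equation}
\item Let $\cH$ be the random multigraph whose multiplicities are independent Poisson variables with means $u_e$. Then \eqref{main} is equivalent to
\begin{equation}\label{poisson}
\int_{C_W}e^{-\sum a_i^2x_i-\frac12b^*M_x^{-1}b}(\det M_x)^{k-1/2}dx=\E\big(p_k(\cH)\big)\prod_{i=1}^n\frac{(2k-1)!!\sqrt{\pi/2}}{a_i^{2k+1}}.
\end{equation}
The product is the value of the integral for $W=0$ and $b=0$. The effect of $W$ and $b$ is therefore to multiply the integral by the probability that the dismantling of $\cH$ succeeds.
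\end{itemize}

\subsection{Removing a vertex from the integral}

In this subsection $q>0$ is real and $\gamma=\int_0^\infty e^{-t}(2t)^{q-1}dt=2^{q-1}\Gamma(q)$. For $q=k+1/2$ we have $\gamma=(2k-1)!!\sqrt{\pi/2}$. Let $V$ be a finite non-empty set with weights $u_e\geq 0$ on its pairs. We view $u$ as a symmetric matrix with zero diagonal, we write $M^u_x=2\,\mathrm{diag}(x)-u$, and we define
$$F_V(u)=\gamma^{-|V|}\int_{C_u}e^{-\sum_{i\in V}x_i}(\det M^u_x)^{q-1}dx,\qquad Z_V(u)=e^{|u|}F_V(u).$$
Both functions equal $1$ when $|V|=1$. If $|V|\geq 2$ and $v\in V$ is given, we use the following notation: $V'=V\setminus\{v\}$, $u'$ is the restriction of $u$ to $V'$, and
$$c=(u_{vi})_{i\in V'},\qquad B=\sum_{i\in V'}c_i,\qquad \tilde c_{ij}=c_ic_j\quad(i,j\in V',\ i\neq j).$$
The next lemma uses the two Schur complements attached to $v$. Both appear in \cite{LW}, the second one for a leaf of a tree.

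\head{Lemma 2.3.} We have
\begin{align}
F_V(u)&=\gamma^{-|V'|}\int_{C_{u'}}e^{-\sum_{i\in V'}x_i-\frac12c^*(M^{u'}_x)^{-1}c}(\det M^{u'}_x)^{q-1}dx,\label{A}\\
F_V(u)&=\gamma^{-1}\int_0^\infty e^{-t-\frac{c^*c}{4t}}(2t)^{q-1}F_{V'}\Big(u'+\frac{\tilde c}{2t}\Big)dt,\label{B}\\
Z_V(u)&=\gamma^{-1}e^{B}\int_0^\infty e^{-t-\frac{B^2}{4t}}(2t)^{q-1}Z_{V'}\Big(u'+\frac{\tilde c}{2t}\Big)dt.\label{C}
\end{align}
Moreover $0<F_V\leq 1$, and $F_V$ is continuous on the closed orthant $\{u\geq 0\}$.

\head{Proof.} The matrix $M^u_x$ is positive definite if and only if $M^{u'}_x$ is positive definite and $s=x_v-\frac12c^*(M^{u'}_x)^{-1}c>0$. In that case $\det M^u_x=2s\det M_x^{u'}$. Integration in $s$ gives \eqref{A}.

The matrix $M_x^u$ is also positive definite if and only if $t=x_v>0$ and $M^{u'}_x-cc^*/(2t)$ is positive definite. The latter matrix is $M_y^{u'+\tilde c/(2t)}$ with $y_i=x_i-c_i^2/(4t)$, and its determinant is $\det M^u_x/(2t)$. Integration in $y$ gives \eqref{B}. Formula \eqref{C} follows from $|u|=|u'|+B$ and $c^*c+2|\tilde c|=B^2$. The last assertion follows from \eqref{B} by induction on $|V|$ and dominated convergence. $\square$

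\medskip
Now let $V=\{0,\ldots,n\}$ carry the weights \eqref{u}, take $v=0$, and put $D=\mathrm{diag}(a)$. With $y_i=a_i^2x_i$ we have $DM_xD=M^{u'}_y$ and $Db=c$. Making this change of variables in \eqref{Iq} and using \eqref{A}, we obtain
\begin{equation}\label{scale}
I_q(a,b,W)=\frac{\gamma^n\,e^{-\langle a,b\rangle}}{(a_1\cdots a_n)^{2q}}\,Z_V(u).
\end{equation}
In $Z_V$ the vertex $0$ plays the same role as the others. The proof below relies on this freedom to remove any vertex.

\subsection{Proof of Theorem 2.2}

Let $q=k+1/2$ and $\kappa=(2k-1)!!$. We work with an arbitrary finite set $V$. Let $T_V(u)=\sum_Tu^T$, where $T$ runs over the spanning trees of the complete graph on $V$. We write $\partial_{ij}=\partial/\partial u_{ij}$ and, once $v$ is chosen,
$$\Delta=\sum_{\{i,j\}\subset V'}c_ic_j\,\partial_{ij}.$$
This operator acts on functions of $u'$, with $c$ as a parameter.

\step{First step.} \emph{The function $Z_V$ is a polynomial of degree $k(|V|-1)$, and its homogeneous part of that degree is $T_V^k/\kappa^{|V|-1}$.}

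This is clear for $|V|=1$. Let $|V|\geq 2$ and assume it for smaller sets. For any $v\in V$, Taylor's formula gives the finite sum
$$Z_{V'}\Big(u'+\frac{\tilde c}{2t}\Big)=\sum_{r\geq 0}\frac{(2t)^{-r}}{r!}\,\Delta^rZ_{V'}(u').$$
We insert it in \eqref{C} and apply Lemma 2.1. For $B>0$ this yields
\begin{equation}\label{master}
Z_V(u)=\frac1\kappa\sum_{r\geq 0}\frac{\theta_{k-r}(B)}{r!}\,\Delta^rZ_{V'}(u').
\end{equation}
If $|V|=2$, this says that $Z_V=\theta_k(B)/\kappa$, which is a polynomial. If $|V|\geq 3$, apply \eqref{master} at two different vertices. The corresponding linear forms $B_1$ and $B_2$ are not proportional. On the open orthant we have $Z_V=Q_1/B_1^\ell=Q_2/B_2^\ell$ for an integer $\ell$ and polynomials $Q_1,Q_2$. Then $Q_1B_2^\ell=Q_2B_1^\ell$, so $B_1^\ell$ divides $Q_1$. Hence $Z_V$ is a polynomial on the open orthant, and by continuity on the closed one.

The operator $\Delta$ raises the total degree by one, and the leading term of $\theta_{k-r}(B)$ is $B^{k-r}$. So the right side of \eqref{master} is a finite sum of homogeneous functions of degree at most $k+k(|V'|-1)=k(|V|-1)$. Those of degree exactly $k(|V|-1)$ add up to
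$$\kappa^{-|V'|}\sum_{r\geq 0}\frac{B^{k-r}}{r!}\,\Delta^r\big(T_{V'}^k\big)(u')=\kappa^{-|V'|}\Big(B\,T_{V'}\big(u'+\tilde c/B\big)\Big)^k .$$
It remains to see that $B\,T_{V'}(u'+\tilde c/B)=T_V(u)$. The Laplacian matrix of $u$ has $B$ as its $(v,v)$ entry, and the Schur complement of this entry is the Laplacian matrix of $u'+\tilde c/B$. Delete from both Laplacians the row and the column of one vertex of $V'$ and take determinants. The identity then follows from Kirchhoff's matrix-tree theorem.

\step{Second step.} \emph{Write $Z_V(u)=\sum_Hz(H)u^H/H!$. If $|V|\geq 2$ and $d=d_v(H)\leq 2k$, then}
\begin{equation}\label{recz}
z(H)=\frac1\kappa\sum_{\tau\ \text{admissible at}\ v}z(H_\tau).
\end{equation}

We sort the terms of \eqref{master} by their degree of homogeneity in $c$. This amounts to replacing $c$ by $\lambda c$ and comparing the powers of $\lambda$. The factor $\Delta^r$ has degree $2r$ in $c$. For $r>k$ the lowest power of $B$ in $\theta_{k-r}(B)$ is $B^{2k-2r+1}$. Consequently \emph{the terms with $r>k$ contribute only to the degrees $\geq 2k+1$ in $c$}. For $r\leq k$ we read the coefficient of $B^{d-2r}$ in $\theta_{k-r}$ from Lemma 2.1. The part of $Z_V$ of degree $d$ in $c$ is thus
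\begin{equation}\label{part}
\frac1\kappa\sum_{0\leq r\leq d/2}h(d,r)\,\frac{B^{d-2r}}{(d-2r)!}\,\frac{\Delta^r}{r!}\,Z_{V'}(u'),\qquad h(d,r)=\frac{(2k-d)!}{2^{k-d+r}(k-d+r)!},
\end{equation}
with the convention $h(d,r)=0$ for $k-d+r<0$.

Let $\{v,i_1\},\ldots,\{v,i_d\}$ be the edges of $H$ at $v$, and let $H'$ be the restriction of $H$ to $V'$. We get $z(H)$ by applying to \eqref{part} first $\partial^d/\partial c_{i_1}\cdots\partial c_{i_d}$, and then the derivative in $u'$ indexed by $H'$, at $u'=0$. The form $B$ is linear with $\partial B/\partial c_i=1$. The form $\Delta$ is quadratic, and $\partial^2\Delta/\partial c_i\partial c_j$ equals $\partial_{ij}$ for $i\neq j$ and $0$ for $i=j$. By the Leibniz rule,
$$\frac{\partial^d}{\partial c_{i_1}\cdots\partial c_{i_d}}\left(\frac{B^{d-2r}}{(d-2r)!}\,\frac{\Delta^r}{r!}\right)=\sum_\mu\prod_{\{l,l'\}\in\mu}\partial_{i_li_{l'}},$$
where $\mu$ runs over the sets of $r$ disjoint pairs $\{l,l'\}\subset\{1,\ldots,d\}$ with $i_l\neq i_{l'}$. Let $H'+\mu$ denote $H'$ together with the $r$ edges $\{i_l,i_{l'}\}$. We obtain
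\begin{equation}\label{recmu}
z(H)=\frac1\kappa\sum_rh(d,r)\sum_{|\mu|=r}z(H'+\mu).
\end{equation}

Finally we count the pairings $\tau$ in which the pairs made of two edges are exactly those of $\mu$. The $d-2r$ other edges must receive distinct blanks, and this leaves $2j$ blanks, with $j=k-d+r$. If $j<0$ there is no such pairing. Otherwise their number is
$$\frac{(2k-d)!}{(2j)!}\times\frac{(2j)!}{2^j\,j!}=h(d,r).$$
Each of them is admissible and has $H_\tau=H'+\mu$. Hence \eqref{recmu} is the same as \eqref{recz}.

\step{Third step.} \emph{Parts 1 and 2.} We show by induction on $|V|$ that the probability of success equals $z(H)$ for every rule. Both are $1$ when $|V|=1$. If all the degrees exceed $2k$, the procedure fails; also $|H|>k|V|$, so $z(H)=0$ by the first step. Otherwise the rule selects a vertex $v$ of degree at most $2k$. By the induction hypothesis the probability of success is then the right side of \eqref{recz}, which is $z(H)$. This proves part 1, together with
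\begin{equation}\label{Zp}
Z_V(u)=\sum_Hp_k(H)\frac{u^H}{H!}.
\end{equation}
Part 2 follows from \eqref{Zp} and \eqref{scale}.

\step{Fourth step.} \emph{Part 3.} Let $H\subset H^+$ be multigraphs on $V$. We prove $p_k(H)\geq p_k(H^+)$ by induction on $|V|$. We may assume that $|V|\geq 2$ and that some vertex $v$ has degree at most $2k$ in $H^+$. Use the edges of $H^+\setminus H$ at $v$ as additional blanks for $H$. A pairing which is admissible for $H^+$ is then admissible for $H$, and $H_\tau\subset H^+_\tau$. The inequality follows from \eqref{recz}.

If $|H|=k(|V|-1)$, the first step shows that $N_k(H)$ is $H!$ times the coefficient of $u^H$ in $T_V^k$. This is the number of ordered partitions of the edges of $H$ into $k$ spanning trees.

Suppose that $H$ is partitioned into $k$ forests. Complete each forest to a spanning tree of the complete graph on $V$. The disjoint union $H^+$ of these trees contains $H$, so $p_k(H)\geq p_k(H^+)>0$.

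Conversely, let $p_k(H)>0$. For a non-empty $S\subset V$, let $H_S$ consist of the edges of $H$ with both ends in $S$. Then $p_k(H_S)>0$ by monotonicity. By \eqref{recz}, deleting an isolated vertex does not change $p_k$, so we may regard $H_S$ as a multigraph on $S$. The first step gives $|H_S|\leq k(|S|-1)$. The theorem of Nash-Williams \cite{NW} states that a multigraph satisfying this inequality for every non-empty $S$ can be partitioned into $k$ forests. $\square$

\subsection{The Crawford integral}

Assume that $G$ is connected and that $b\neq 0$. For $t\in\R^n$ put $2x_i(t)=b_ie^{-t_i}+\sum_jw_{ij}e^{t_j-t_i}$. The partition function of the $H^{2|2k+2}$ model is \cite{Cr,DDF}
$$\mathcal{Z}_k(W,b)=\frac{1}{(2\pi)^{n/2}}\int_{\R^n}e^{-\sum_{i<j}w_{ij}(\cosh(t_i-t_j)-1)-\sum_ib_i(\cosh t_i-1)}\big(\det M_{x(t)}\big)^{k+1/2}dt .$$

\head{Corollary 2.4.} With $u_{0i}=b_i$ and $u_{ij}=w_{ij}$ we have $\mathcal{Z}_k(W,b)=\sum_HN_k(H)u^H/H!$. In particular every partial derivative of $\mathcal{Z}_k$ in the variables $w_{ij}$ and $b_i$, pure or mixed and of any order, is non-negative.

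\head{Proof.} By \cite[Corollary 2.5]{LW}, the map $t\mapsto x(t)$ is a diffeomorphism from $\R^n$ onto $C_W$, and $dx=2^{-n}\det M_x\,dt$. By the definition of $x(t)$ we have $M_{x(t)}^{-1}b=(e^{t_1},\ldots,e^{t_n})^*$. For $a=(1,\ldots,1)^*$ this gives
$$\tfrac12\big(a^*M_{x(t)}a+b^*M_{x(t)}^{-1}b\big)=\sum_{i<j}w_{ij}(\cosh(t_i-t_j)-1)+\sum_ib_i\cosh t_i .$$
Hence $\mathcal{Z}_k=(2/\pi)^{n/2}e^{\langle a,b\rangle}I_{k+1/2}(a,b,W)$, and \eqref{main} applies. $\square$

\section{Examples}

\subsection{The case $k=1$}
There is only one pairing at each step, so $N_1(H)$ is $1$ if $H$ is a forest and $0$ otherwise. A forest on $\{0,\ldots,n\}$ is obtained from a forest on $\{1,\ldots,n\}$ by joining each of its trees to $0$ by at most one edge. The sum in \eqref{main} is therefore
$$\sum_{F}\ \prod_{\{i,j\}\in F}a_ia_jw_{ij}\prod_{T\ \text{tree of}\ F}\Big(1+\sum_{i\in T}a_ib_i\Big),$$
where $F$ runs over the spanning forests of $G$. This is the formula of \cite{BCHS}.

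\subsection{Trees}
For two vertices joined by $m\leq k$ edges we have $N_k=h(m,0)$, and the generating polynomial is $\theta_k$. Suppose next that $V=V_1\cup V_2$, that $V_1\cap V_2=\{v\}$, and that all the weights between $V_1\setminus\{v\}$ and $V_2\setminus\{v\}$ vanish. The integral \eqref{A} then factorizes, and $Z_V=Z_{V_1}Z_{V_2}$. Consequently, if the pairs with $u_e>0$ form a forest, then $Z_V=\prod_e\big(\theta_k(u_e)/(2k-1)!!\big)$. For $b=0$ this agrees with \cite[Proposition 5.2]{LW} at $q=k+1/2$.

\subsection{The case $n=2$}
Let $m_1,m_2,m_3$ be the multiplicities of $\{0,1\},\{0,2\},\{1,2\}$, and let $m=m_1+m_2+m_3$. By Theorem 2.2, $N_k(H)>0$ exactly when all $m_l\leq k$ and $m\leq 2k$. In that case
\begin{equation}\label{tri}
N_k(H)=\frac{k!}{2^{2k-m}(2k-m)!}\prod_{l=1}^3\frac{(2k-m+m_l)!}{(k-m_l)!}.
\end{equation}
Indeed, \eqref{recmu} at the vertex $0$ gives
$$N_k(H)=\frac{(2k-m_1-m_2)!}{2^{2k-m}}\sum_{r=0}^{\min(m_1,m_2)}\binom{m_1}{r}\binom{m_2}{r}\frac{r!\,(2k-m_3-r)!}{(k-m_1-m_2+r)!\,(k-m_3-r)!},$$
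with $1/j!=0$ for $j<0$. Write the factorials as gamma functions and take $k$ real and generic. The sum is then a multiple of
$${}_3F_2(-m_1,-m_2,m_3-k;\ k-m_1-m_2+1,\ m_3-2k;\ 1).$$
The Pfaff--Saalsch\"utz formula
$${}_3F_2(-j,\alpha,\beta;\ \delta,\ 1+\alpha+\beta-\delta-j;\ 1)=\frac{(\delta-\alpha)_j(\delta-\beta)_j}{(\delta)_j(\delta-\alpha-\beta)_j}$$
evaluates it, and \eqref{tri} follows by continuity in $k$. The shape of \eqref{tri} was suggested by the Bernstein--Reznikov integral over three points of a sphere \cite{CKOP}.

For instance, take $k=2$ and $(u_1,u_2,u_3)=(a_1b_1,\,a_2b_2,\,a_1a_2w_{12})$. The sum in \eqref{main} is
$$9+9\sum_lu_l+3\sum_lu_l^2+9\sum_{l<l'}u_lu_{l'}+3\sum_{l\neq l'}u_l^2u_{l'}+8u_1u_2u_3+(u_1u_2+u_1u_3+u_2u_3)^2 .$$

\section{A study of the associated distributions}

\subsection{The exponential family and its dual multigraph}
Let $P_k(a;b,W)$ be the probability on $C_W$ whose density is proportional to the integrand of \eqref{main}. For $k=0$ it is the $MRIG_n$ law of \cite{LW}. For $n=1$ and $b>0$ it is a generalized inverse Gaussian law of index $k+1/2$. In this section $V=\{0,\ldots,n\}$, and $u=u(a)$ is given by \eqref{u}. We call \emph{dual multigraph} the random multigraph $\cD$ with law
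$$\Pr(\cD=H)=\frac{p_k(H)}{Z_V(u)}\,\frac{u^H}{H!}.$$
It is the Poisson multigraph $\cH$ conditioned on the success of its dismantling. For $k=1$ it is the arboreal gas of \cite{BCHS}.

\head{Proposition 4.1.} Let $X\sim P_k(a;b,W)$. For $s_i>-a_i^2$ and $\alpha_i=\sqrt{a_i^2+s_i}$ we have
$$\E\big(e^{-\langle s,X\rangle}\big)=e^{|u(a)|-|u(\alpha)|}\ \E\prod_{i=1}^n\Big(\frac{a_i}{\alpha_i}\Big)^{2k+1-d_i(\cD)}.$$
In particular
$$\E(X_i)=\frac{1}{2a_i^2}\Big(2k+1+a_ib_i+\sum_ja_ia_jw_{ij}-\E\,d_i(\cD)\Big).$$
Furthermore $\cD$ is stochastically dominated by $\cH$.

\head{Proof.} The Laplace transform is the quotient of the values of \eqref{poisson} at $\alpha$ and at $a$. Since $u(\alpha)^H=u(a)^H\prod_i(\alpha_i/a_i)^{d_i(H)}$, this gives the first formula. The second follows by differentiation at $s=0$.

Given all the other multiplicities of $\cD$, the law of $m_e$ has a non-increasing density with respect to the Poisson law of mean $u_e$, by part 3 of Theorem 2.2. It is therefore dominated by this Poisson law. By averaging, the same holds given any subset of the other multiplicities. Drawing the multiplicities one after the other yields a coupling with $\cD\subset\cH$. $\square$

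\subsection{The mean of $M_X^{-1}$}
For $k=1$ the entries of $\E(M_X^{-1})$ are proportional to connection probabilities of the arboreal gas \cite{BCHS}. We now extend this to all $k\geq 1$. We write $H+ij$ for $H$ with one more edge $\{i,j\}$.

\head{Proposition 4.2.} Let $k\geq 1$, $X\sim P_k(a;b,W)$ and $1\leq i<j\leq n$. Define
$$\delta(H)=p_k(H+0i)+p_k(H+0j)-p_k(H+ij)-p_k(H+0i+0j).$$
Then
\begin{equation}\label{two}
0\leq\E\big((M_X^{-1})_{ij}\big)=\frac{a_ia_j}{2k}\,\E\left(\frac{\delta(\cD)}{p_k(\cD)}\right)\leq\frac{a_ia_j}{k}\,\Pr(i\leftrightarrow j).
\end{equation}
Here $i\leftrightarrow j$ means that $i$ and $j$ are connected in the bond percolation on $G$ where each edge $e$ is open independently with probability $1-e^{-u_e}$.

\head{Proof.} By the change of variables leading to \eqref{scale}, we may take $a=(1,\ldots,1)^*$. Write $Z=Z_V(u)$, $R=M_X^{-1}$ and $Y=Rb$. The entries of $R$ are non-negative by the lemma of Stieltjes recalled in \cite[Section 2.2]{LW}.

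Let $\tilde X\in\R^V$ have density proportional to the integrand of $F_V(u)$, and let $\tilde R=(M^u_{\tilde X})^{-1}$. Add a new vertex to $V$, with weights $\varepsilon c$, where $c\in[0,\infty)^V$ is not zero. Let $B$ and $\Delta$ be associated with $c$ as before. We apply \eqref{A} and \eqref{master} at the new vertex. Lemma 2.1 gives
$$\frac{e^{-y}\theta_k(y)}{(2k-1)!!}=1-\frac{y^2}{2(2k-1)}+O(y^3),\qquad\theta_{k-1}(0)=(2k-3)!!,$$
and the terms of \eqref{master} with $r\geq 2$ are $O(\varepsilon^3)$. Hence
$$\E\big(e^{-\varepsilon^2c^*\tilde Rc/2}\big)=1-\frac{\varepsilon^2}{2(2k-1)}\Big(B^2-\frac{2\Delta Z}{Z}\Big)+O(\varepsilon^3).$$
By monotone convergence, $(2k-1)\E(c^*\tilde Rc)=B^2-2\Delta Z/Z$. Identifying the coefficients in $c$, we get
\begin{equation}\label{Rt}
(2k-1)\E(\tilde R_{ll})=1,\qquad(2k-1)\E(\tilde R_{ij})=1-\partial_{ij}Z/Z .
\end{equation}

The proof of \eqref{A} shows that $(\tilde X_1,\ldots,\tilde X_n)$ has the law of $X$, and we identify the two. It also shows that $\sigma=2\tilde X_0-b^*Rb$ is independent of $X$ and has the law $\chi^2_{2k+1}$, so that $\E(1/\sigma)=1/(2k-1)$. Inversion by blocks gives $\tilde R_{ij}=R_{ij}+Y_iY_j/\sigma$. Thus
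\begin{equation}\label{e1}
(2k-1)\E(R_{ij})+\E(Y_iY_j)=1-\partial_{ij}Z/Z .
\end{equation}

Next we differentiate \eqref{A}, taken at $v=0$, with respect to $b_i$ and $b_j$. This is legitimate for the following reason. The first and second derivatives of $e^{-b^*Rb/2}$ are bounded, uniformly in $b$, by a multiple of $1+\mathrm{tr}\,R$. This bound is integrable under $P_k(a;0,W)$, by \eqref{Rt} with $b=0$. Since $F_V=e^{-|u|}Z$, we obtain
\begin{equation}\label{e2}
\E(Y_iY_j)-\E(R_{ij})=(1-\partial_{0i})(1-\partial_{0j})Z/Z .
\end{equation}
Subtracting \eqref{e2} from \eqref{e1} and using \eqref{Zp}, we find
\begin{equation}\label{e3}
2k\,Z\,\E(R_{ij})=(\partial_{0i}+\partial_{0j}-\partial_{ij}-\partial_{0i}\partial_{0j})Z=\sum_H\delta(H)\frac{u^H}{H!}.
\end{equation}
By monotonicity $|\delta(H)|\leq 2p_k(H)$. In particular only the $H$ with $p_k(H)>0$ contribute, and \eqref{e3} is the equality in \eqref{two}.

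Now split $\{1,\ldots,n\}$ into two sets $S\ni i$ and $S'\ni j$. If all the weights between $S$ and $S'$ vanish, then $R_{ij}=0$, so the polynomial \eqref{e3} vanishes for all such $u$. Therefore $\delta(H)=0$ whenever $H$ has no edge between $S$ and $S'$. It follows that $\delta(\cD)/p_k(\cD)$ is at most $2$, and is zero unless $\cD$ joins $i$ to $j$ by a path avoiding $0$. This event is increasing, and Proposition 4.1 gives the upper bound. $\square$

\head{Comments.} Let $G$ be a box of $\mathbb{Z}^d$, with $w_{ij}=\beta$ on its edges and $a=(1,\ldots,1)^*$. Then $\E((M_X^{-1})_{ij})$ is, up to sign, the two-point function of the $H^{2|2k+2}$ model. Connection probabilities decay exponentially in subcritical percolation \cite[Theorem 5.4]{Gr}. So \eqref{two} gives exponential decay in $|i-j|$ as soon as $1-e^{-\beta}<p_c(\mathbb{Z}^d)$, uniformly in the box, in $b$ and in $k\geq 1$. For $k=1$ the domination by percolation is in \cite{BCHS}, with the better parameter $\beta/(1+\beta)$. For general $k$, exponential decay was obtained in \cite{DDF} for $\beta<C/(k+1)$, by a cluster expansion.

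\subsection{Questions}
\begin{itemize}
\item For $|H|=kn$ the integer $N_k(H)$ counts objects whose definition involves no order on the vertices. Is there such a description for $|H|<kn$?
\item For $k=1$ all the non-zero partial derivatives of $Z_V$ are log-concave on the open orthant, by the results of Br\"and\'en and Huh \cite{BH}. Is this true for every $k$?
\end{itemize}

\section{The other powers of the determinant}

We return to a real $q>0$, and we write $F_{V,q}$ and $Z_{V,q}$ to show the dependence on $q$. By \eqref{scale}, these functions determine $I_q$.

\head{Proposition 5.1.} Let $|V|\geq 2$.
\begin{enumerate}
\item The function $F_{V,q}(u)$ is non-increasing in each $u_e$ and non-decreasing in $q$. Consequently, for $k+\frac12\leq q\leq k+\frac32$,
$$\E\big(p_k(\cH)\big)\leq F_{V,q}(u)\leq\E\big(p_{k+1}(\cH)\big).$$
\item Fix a pair $e$ and all the weights except $u_e$. For $u_e>0$ and $j\geq 1$, the derivative $\partial^jZ_{V,q}/\partial u_e^j$ has the same sign (positive, negative or zero) as
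$$(q-\tfrac12)(q-\tfrac32)\cdots(q-j+\tfrac12).$$
\end{enumerate}

\head{Comments.}
\begin{itemize}
\item If $q-\frac12$ is not an integer, these products are never zero and some of them are negative. Then $Z_{V,q}$ is neither a polynomial in $u_e$ nor a power series with non-negative coefficients, whatever the other weights are. Theorem 2.2 thus covers all the $q>0$ for which a formula of its type can hold.
\item Part 2 extends Crawford's monotonicity in $w_{ij}$ to all real $q\geq 1/2$. It also gives a second proof of the sign of the pure derivatives in Corollary 2.4. It says nothing about the mixed ones.
\end{itemize}

\head{Proof.} Formula \eqref{B} can be written
$$F_{V,q}(u)=\E\left(e^{-c^*c/(4\xi)}F_{V',q}\big(u'+\tilde c/(2\xi)\big)\right),$$
where $\xi$ has the gamma law of shape $q$. By induction on $|V|$, the quantity under the expectation is non-increasing in $u$ and non-decreasing in $\xi$ and in $q$. Since the law of $\xi$ increases stochastically with $q$, the monotonicity follows. The bounds follow from \eqref{Zp}.

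For part 2, first let $|V|=2$. By \eqref{C} and \cite[\S 6.22 and \S 7.3]{Wa},
$$Z_{V,q}=\gamma^{-1}e^{u_e}u_e^qK_q(u_e)=C_q\int_0^\infty e^{-s}s^{q-1/2}\Big(u_e+\frac s2\Big)^{q-1/2}ds,$$
with $C_q>0$. In general, remove by \eqref{C} all the vertices outside $e$, one at a time. Each removal integrates against a positive density which does not involve $u_e$, and adds to $u_e$ a non-negative quantity which does not involve $u_e$. Hence
$$Z_{V,q}(u)=\int_{(0,\infty)}(u_e+\rho)^{q-1/2}\,\nu(d\rho),$$
where $\nu$ is a non-zero positive measure independent of $u_e$. The integral is finite for all $u_e\geq 0$, by Lemma 2.3. Since $(u_e+\rho)^{-j}\leq u_e^{-j}$, we may differentiate $j$ times under the integral sign for $u_e>0$, and part 2 follows. $\square$

\end{document}
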